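\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{lem*}{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title{On the BV operator on the critical locus of an odd function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

H.~Khudaverdian \cite{kh} found that the semidensities on an odd symplectic supermanifold $(M,\omega)$ carry a canonical Batalin--Vilkovisky operator, and P.~\v Severa \cite{se} derived it from the spectral sequence of $(\Omega(M),\,\omega\wedge,\,d)$. There the first page consists of the semidensities, $d$ induces zero, the next differential is the BV operator, and the remaining ones vanish. In terms of the odd Poisson structure $\pi$, a function on $T^*M$, the two differentials are $\pi$ and $\{\pi,\cdot\}$. They make sense for any odd solution of $\{\pi,\pi\}=0$ on an even symplectic supermanifold. The second closing remark of \cite{se} leaves open what the spectral sequence gives in this generality, or even for a degenerate odd Poisson structure.

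We show that a BV operator is always there, and we find the necessary and sufficient condition for the first page to consist of semidensities. Under this condition we also determine the higher differentials, which need not vanish. The later versions of the construction in \cite{kv,ccgn,no,se2} keep $\omega$ nondegenerate. Boffo and Fiorenza \cite{bf} axiomatize it, assuming a homotopy for the first differential that is linear over the functions; we shall need no such homotopy.

\subsection*{Two differentials on even symplectic supermanifolds}

Let $X$ be a smooth supermanifold with an even symplectic form. We write $X_0$ for its body, $\cO$ for its structure sheaf, $\fn\subset\cO$ for the ideal of nilpotents, and $A=C^\infty(X)$. Let $\pi\in A$ be odd, with $\{\pi,\pi\}=0$, and put
\[
Q=\{\pi,\cdot\},\qquad D=\pi+\hbar Q .
\]
Like any $\hbar$-linear differential on $A[\hbar]$, $D$ has a Bockstein spectral sequence. Its page $E_r$ consists of the values $\alpha(0)$ such that $\hbar^r$ divides $D\alpha$, modulo the values $\beta(0)$ such that $\hbar^{r-1}\beta$ is $D$-exact, and
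\[
d_r[\alpha(0)]=[(\hbar^{-r}D\alpha)(0)].
\]
By partitions of unity $E_1=\Gamma(\cH)$, where $\cH$ is the cohomology sheaf of $(\cO,\pi\,\cdot)$. Up to sign, $d_2$ is the ``third differential'' of \cite{se}. We call $d_3,d_4,\dots$ the higher differentials.

The \emph{critical locus} $Z\subset X$ is given by the ideal $J$ generated by the derivatives of $\pi$, or equivalently by the image of $Q$. It may be singular. Since $\{Qg,J\}\subset J$ and $QJ\subset J^2$, the formula
\[
(g,h)=\{Qg,h\}
\]
defines a bracket on $\cO_Z=\cO/J$. This is the odd Poisson bracket of \cite{aksz,gst}.

We call a sequence of even functions \emph{regular} if the Koszul complex of their bodies is a resolution of the corresponding quotient of $C^\infty_{X_0}$. An ideal $I\subset\cO$ defines a \emph{local complete intersection} if, near each of its zeros, it is generated by some odd coordinates and a regular sequence. By \emph{semidensities} on such a subspace we mean a line bundle whose square is $\mathrm{Ber}(I/I^2)^{-1}$. The latter is the Berezinian of the subspace up to an orientation sign, because the Liouville measure trivializes the Berezinian of $X$ up to sign.

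We say that $\pi$ is \emph{Koszul} if near each point of $Z$
\begin{equation}
\pi=c^1f_1+\dots+c^kf_k ,\label{eq:kos}
\end{equation}
where the $c^a$ are some of the odd coordinates and $f_1,\dots,f_k$ is a regular sequence. The number $k$ is locally constant on $Z$. We take it constant, as different values can be treated separately.

\begin{thm*}
Let $\pi$ be any odd function on an even symplectic supermanifold $X$ such that $\{\pi,\pi\}=0$. The spectral sequence of $\pi+\hbar\{\pi,\cdot\}$ has the following properties.
\begin{enumerate}
\item $\cH$ is an $\cO_Z$-module, non-zero at every point of $Z$. It is a line bundle on a local complete intersection if and only if $\pi$ is Koszul, and it then consists of semidensities. It is a line bundle on a submanifold if and only if $Z$ is a submanifold, and the two submanifolds then coincide.
\item $d_1$ is linear over the functions. It vanishes if $\pi$ is Koszul.
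\item $d_2$ is always a BV operator for the bracket of $Z$: for all $g,h\in A$,
\[
[d_2,g]=-\{Qg,\cdot\},\qquad [[d_2,g],h]=-(g,h).
\]
\item If $\pi$ is Koszul, the spectral sequence from $E_3$ on is that of the explicit differential (\ref{eq:Dprime}) below. Moreover, $E_2$ can be identified with an algebra $(\Omega,d)$ of leafwise forms so that one of the following holds:
\begin{enumerate}
\item $d_2=d$, and all higher differentials vanish;
\item $d_2=d-\eta$, where $\eta\in\Omega^2$ is odd, closed and not exact;
\item $d_2=d$, and the first non-zero higher differential is $d_r=(1-r)[\eta]$, where $\eta\in\Omega^r$ is odd, closed and not exact.
\end{enumerate}
If the odd dimension of $X$ is $2k$, the higher differentials vanish if and only if $\pi=Qu$ near $Z$ for a nilpotent function $u$.
\end{enumerate}
\end{thm*}

An odd Poisson structure on $M$ has \emph{constant rank} if the image of the Poisson tensor is a subbundle of $TM$, which is then a foliation with odd symplectic leaves.

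\begin{cor*}
Let $\pi$ be an odd Poisson structure on $M$, and let $X=T^*M$.
\begin{enumerate}
\item[(i)] $\cH$ is a line bundle on a submanifold if and only if $\pi$ has constant rank. In that case $E_1=E_2$ consists of the semidensities on the conormal bundle of the foliation, and the higher differentials vanish if the leafwise symplectic form is leafwise exact.
\item[(ii)] Suppose that the Hamiltonian vector fields of the odd coordinates of $M$, regarded as functions on $T^*M$, form a regular sequence. Then $\pi$ is Koszul, and $d_r=0$ for all $r\geq1$ except $r=2$.
\end{enumerate}
\end{cor*}

Both parts apply to a symplectic $M$, giving the theorem of \cite{se}. Part (ii) allows the rank to jump, as it does for the bracket $(\theta,x)=x^n$ on $\R^{1|1}$. After the proofs we shall see that $d_1$ can be non-zero, that every $d_r$ with $r\geq3$ can be non-zero for a smooth $Z$, and that the exactness assumption in (i) cannot be omitted.

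\subsection*{Cohomology of $\pi$}

For a vector field $\xi$ we have $[\xi,\pi]=\xi(\pi)$, so $J$ annihilates $\cH$.

To see that $\cH$ is non-zero at $x\in Z$, let $R=\cO_x$, with maximal ideal $\fm$, and choose even and odd coordinates $y^i,\theta^j$ centred at $x$. The residue field $\R$ has the Koszul--Tate resolution $P=R[e,t]$, where the $e^i$ are odd, the $t^j$ are even, $\delta e^i=y^i$ and $\delta t^j=\theta^j$. As $x$ is critical, $\pi=y^i\beta_i+\theta^j\gamma_j$ with $\beta_i,\gamma_j\in\fn$. So $\pi=\delta u$ for the nilpotent element $u=e^i\beta_i+t^j\gamma_j$, and $\exp u$ conjugates $\delta+\pi$ to $\delta$. The filtration of $(P,\delta+\pi)$ by the degree in $e,t$ is exhaustive and bounded below. It gives a convergent spectral sequence with second page
\begin{equation}
\mathrm{Tor}^R(\cH_x,\R)\ \Longrightarrow\ H(P,\delta+\pi)\cong\R .\label{eq:tor}
\end{equation}
In particular $\cH_x\neq0$.

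Now let $\pi$ have the form (\ref{eq:kos}), and filter $\cO$ by the powers of the ideal $(c)$. The associated graded complex is the Koszul complex of the $f_a$ over $\cO/(c)$. Filtering once more, by the powers of $\fn$, we see that it is exact except in the top degree. Hence
\begin{equation}
\cH=(\cO/I)\,[c^1\cdots c^k],\qquad I=(c,f).\label{eq:H}
\end{equation}
The ideal $I$ is the annihilator of $\cH$, so it is globally defined and contains $J$.

\subsection*{The BV operator}

For any $g\in A$ we have $[Q,g]=[\pi,\{g,\cdot\}]=Qg$ and $[Q,\{g,\cdot\}]=\{Qg,\cdot\}$. Therefore
\[
\bigl[D,\ g-\hbar\{g,\cdot\}\bigr]=-\hbar^2\{Qg,\cdot\}.
\]
For functions on an odd symplectic manifold this identity is in \cite[\S2.2]{se2}.

Apply it to an $\alpha$ such that $\hbar$ divides $D\alpha$. The coefficient of $\hbar$ gives $[d_1,g]=0$, so $g$ acts on $E_2$. If $\hbar^2$ divides $D\alpha$, the coefficient of $\hbar^2$ gives $[d_2,g]=-\{Qg,\cdot\}$. Here $\{Qg,\cdot\}$ commutes with $D$ and so acts on every page, as the Lie derivative along the Hamiltonian vector field $(g,\cdot)$. One more commutator gives $[[d_2,g],h]=-(g,h)$. This proves (3) and the first half of (2).

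\subsection*{Semidensities}

If the first Koszul homology of a sequence on a module vanishes, then the graded module associated with the ideal of the sequence is a polynomial module \cite[\S9, no.~7]{bo}. For a local complete intersection this says that $I/I^2$ is free on the given generators, and that $\mathrm{gr}_I\cO$ is the supersymmetric algebra $S=S(I/I^2)$.

Let $\pi$ be Koszul, and let $\bar\pi\in S^2$ be its leading term. As above, $H(S,\bar\pi)$ lies in degree $k$ and is freely generated by $c^1\cdots c^k$. Suppose that $\pi z\in I^k$, where $z\in I^j$ and $j<k-2$. The leading term of $z$ is then $\bar\pi$-closed, hence exact, and we can move $z$ into $I^{j+1}$ without changing $\pi z$. So taking leading terms of cocycles in $I^k$ is a well-defined natural isomorphism $\cH\cong H(S,\bar\pi)$.

We are now in the linear situation of \cite{se}, which comes from Manin's definition of the Berezinian. Two presentations (\ref{eq:kos}) are related by a matrix preserving the nondegenerate odd form $\bar\pi$, and $[c^1\cdots c^k]$ gets multiplied by the determinant of its $cc$ block. By \cite[\S3]{kv}, the Berezinian of an odd symplectic matrix is the square of the determinant of its even-even block. Our $c$'s are odd, so reversing parities we get $\cH^{\otimes2}\cong\mathrm{Ber}(I/I^2)^{-1}$.

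\subsection*{The converse}

We begin by completing squares. Let $w=(c,v)$ be the odd and even generators of a local complete intersection $I$, and suppose that
\begin{equation}
\pi=h^{ij}w_iw_j\quad\text{with $h$ supersymmetric and invertible.}\label{eq:quad}
\end{equation}
The $cc$ and $vv$ blocks of $h$ are odd, so the mixed block is invertible, and we can arrange that $\pi=c^av_a+\beta^{ab}v_av_b+\gamma_{ab}c^ac^b$. In the generators $c^a+\beta^{ab}v_b$ and $v_a-\gamma_{ab}c^b$, the coefficients of the error lie in a higher power of $\fn$. After finitely many such steps we reach (\ref{eq:kos}), with $(c,f)=I$.

If $Z$ is a submanifold, take $I=J$. The function $\pi|_Z$ is locally constant and odd, hence zero, and so $\pi\in I^2$. The derivatives of $\pi$ generate $I$, which gives (\ref{eq:quad}). Conversely, if the ideal in (\ref{eq:H}) defines a submanifold, then $c,f$ are part of a coordinate system and $J=I$. To finish (1) it is therefore enough to prove (\ref{eq:quad}) whenever $\cH$ is a line bundle on a local complete intersection.

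So let $\cH_x$ be freely generated over $B=R/I$ by the class of a homogeneous $\sigma$, where $I=(c^1,\dots,c^p,v_1,\dots,v_q)$. For homogeneous $u\in I$ choose $\sigma_u$ with $u\sigma=\pi\sigma_u$, and define $\kappa(u,v)\in B$ by
\[
\kappa(u,v)\,[\sigma]=\bigl[(-1)^{|u|}u\,\sigma_v-(-1)^{|u||v|+|v|}v\,\sigma_u\bigr].
\]
The expression in the brackets is a cocycle. Its class is independent of the choices, since $I$ annihilates $\cH_x$. Thus $\kappa$ is an odd skew bilinear form on $I/I^2$. The functions $\pi$ and $\xi(\pi)$ belong to $I$, and
\begin{equation}
\kappa(\pi,v)=0,\qquad \kappa(\xi(\pi),v)=-(-1)^{|\xi|}\,\xi(v).\label{eq:kappa}
\end{equation}
For the first identity take $\sigma_\pi=0$. For the second, applying $\xi$ to $\pi\sigma=0$ shows that we may take $\sigma_{\xi(\pi)}=-(-1)^{|\xi|}\xi(\sigma)$; then apply $\xi$ to $v\sigma=\pi\sigma_v$. Modulo $\fm$ only the block $\kappa(c^a,v_j)$ survives, as $\kappa$ is odd. This block has rank $p$, by (\ref{eq:kappa}) with $\xi=\partial/\partial c^a$ and $v=c^b$.

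The main point is that $q=p$, and it follows from (\ref{eq:tor}). Let $P'=R[t^1,\dots,t^p,e_1,\dots,e_q]$ be the Koszul--Tate resolution of $B$, with $\delta t^a=c^a$ and $\delta e_j=v_j$. It gives
\[
\mathrm{Tor}^R(\cH_x,\R)=\R[t^1,\dots,t^p]\otimes\bw(e_1,\dots,e_q).
\]
As in any hyper-Tor spectral sequence, the differential on this page is the product with the class in $\mathrm{Ext}^2_R(\cH_x,\cH_x)$ of
\[
0\to\cH_x\to R/\pi R\xrightarrow{\ \pi\ }\ker\pi\to\cH_x\to0 .
\]
Map $P'$ to this sequence, sending $1$ to $\sigma$ and the generator corresponding to $u$ to $\pm\sigma_u$. In degree two we obtain $\kappa$, up to signs depending only on parities. So the class is represented by the second order operator in $\partial_t,\partial_e$ on $P'$ whose coefficients lift those of $\kappa$. Modulo $\fm$, and after a linear change of the $e$'s, this operator is $\sum_{a\leq p}\partial^2/\partial t^a\partial e_a$. Its homology has dimension $2^{q-p}$. Each further differential lowers the dimension by an even number, and the limit has dimension $1$. Hence $q=p$.

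It follows that $\kappa$ is nondegenerate, and the first identity in (\ref{eq:kappa}) gives $\pi\in I^2$. Write $\pi=h^{ij}w_iw_j$. Modulo $\fm I$, the derivatives $\partial\pi/\partial c^a$ are the combinations of the $v$'s given by twice the mixed block of $h$. By the second identity this block is invertible. This proves (\ref{eq:quad}), and with it part (1).

\subsection*{Ghost number}

To get at the higher differentials we shall put a grading on $X$. Let $V=\fn/\fn^2$, a vector bundle on $X_0$, so that $\mathrm{gr}_\fn\cO=\bw V$. We have $\{\fn^i,\fn^j\}\subset\fn^{i+j-2}$, and the bracket induces a nondegenerate symmetric form $\langle\,,\rangle$ on $V$. Let $s\in\Gamma(V)$ be the image of $\pi$, and let $\ff\subset C^\infty_{X_0}$ be the ideal generated by its components. Then $\langle s,s\rangle=0$.

A \emph{ghost number} is an even nilpotent function $G$ such that $\{\cdot,G\}$ is diagonalizable, with eigenvalues among $1,-1,0$ on $V$. We write $V=L\oplus L'\oplus W$ for the three eigenbundles, and call the eigenvalues on $\cO$ degrees. There are local coordinates $c,b,y$ of degrees $1,-1,0$, where $c$ and $b$ are odd. On $Y=\{c=b=0\}$ the differential of $G$ vanishes, and hence so does $G$. As $G$ has degree $0$, we can choose the $b$'s so that
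\[
G=c^ab_a .
\]

Every decomposition $V=L\oplus L'\oplus W$, with $L,L'$ isotropic and $W=(L\oplus L')^\perp$, comes from a ghost number. Indeed, choose an even $G_0\in\fn^2$ that acts on $V$ in the required way. Then $\{\cdot,G_0\}$ is diagonalizable on $\bw V$, so on $\cO$ it satisfies a polynomial equation with integer roots. Its semisimple part is a derivation of both the product and the bracket, and maps $\cO$ to $\fn$. The local Hamiltonians of this vector field are thus locally constant on $X_0$, and the nilpotent ones glue to $G$.

We call $G$ \emph{adapted} if $\pi=\pi_1+\pi_2+\cdots$ has components of positive degrees only, and the components of $s\in\Gamma(L)$ in a local frame form a regular sequence. Then $\pi\in(c)$, so $\pi$ is Koszul, with $k=\operatorname{rank}L$.

\begin{lem*}
Suppose that $\pi$ is Koszul, or that $V=L\oplus L'$ with $L,L'$ isotropic and the $L$-component of $s$ regular. Then a neighbourhood of $Z$ has an adapted ghost number.
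\end{lem*}

\begin{proof}
We first find an isotropic subbundle of which $s$ is a regular section. In the Koszul case the $c^a$ of (\ref{eq:kos}) span a subspace $L_x\subset V_x$ at each $x\in Z$. It is determined by the image of $s$ in $V_x\otimes\ff/\fm\ff$, because the $f_a$ give a basis of $\ff/\fm\ff$. It is isotropic, because $\langle c^a,c^b\rangle f_af_b=0$ on $X_0$ and the sequence is regular. Extend it to an isotropic subbundle $L$ near $Z$, by averaging the projectors onto the local extensions and retracting to the isotropic Grassmannian. Choose $L'$ and $W$, and write $s=s_L+s_{L'}+s_W$. Near $Z$ the components of $s_L$ are regular and generate $\ff$, so $s_W=\phi(s_L)$ for some $\phi\colon L\to W$. In the second case of the lemma put $W=0$ and $\phi=0$.

Let $\phi^*\colon W\to L'$ be the adjoint, and let $\psi=1+\phi-\frac12\phi^*\phi\colon L\to V$. The image of $\psi$ is isotropic. The section $s-\psi(s_L)$ lies in $L'$, and it is orthogonal to $s_L$ since $\langle s,s\rangle=0$. By exactness of the Koszul complex it equals $\lambda(s_L)$ for a skew map $\lambda\colon L\to L'$. The image of $\psi+\lambda$ is the subbundle we want. We rename it $L$ and take a corresponding ghost number.

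The rest is the usual induction of BFV theory, cf.~\cite{st}. Let $\rho$ be the sum of the components of $\pi$ of degrees $\leq0$. Suppose that $\rho\in\fn^n$ with $n\geq3$ odd, as is the case for $n=3$, and let $\bar\rho\in\bw^nV$ be its leading term. The part of $\{\pi,\pi\}=0$ of degree $\leq1$, taken modulo $\fn^n$, says that $\iota\bar\rho=0$, where $\iota$ is the contraction with $s$. The homology of $\iota$ is $\bw(L\oplus W)/\ff$. So $\bar\rho$ is exact provided that its component in $\bw^nW$ vanishes modulo $\ff$.

If $W=0$ there is nothing to check. Otherwise this component is the leading term of $\pi|_Y$, and by (\ref{eq:kos}) we have locally $\pi|_Y=u^af_a|_Y$, with $u^a\in\fn^i$ for some $i$. If $i<n$, the leading terms of the $u^a$ form a relation among the bodies of the $f_a$, and so equal $\lambda^{ab}f_b$ with $\lambda^{ab}$ skew. Subtracting $\lambda^{ab}f_b$ from $u^a$ raises $i$ and leaves the sum unchanged. Thus we may take $i=n$, as required.

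Hence $\bar\rho=\iota\bar u$ for some even $u\in\fn^{n+1}$. The Poisson automorphism $\exp(-\{\cdot,u\})$ changes $\pi$ by $-\iota\bar u$ modulo $\fn^{n+2}$. Applying its inverse to $G$, we get $\rho\in\fn^{n+2}$, and eventually $\rho=0$.
\end{proof}

\subsection*{The higher differentials}

Let $\pi$ be Koszul. Replacing $X$ by a neighbourhood of $Z$ does not change $E_1$ or the later pages, so we may fix an adapted $G$. Put $Q_j=\{\pi_j,\cdot\}$, and write $\pi_1=c^af_a(y)$ modulo $(b)$.

From $\{b_a,G\}=-b_a$ we get $\{b_a,c^e\}=-\delta_a^e$ on $Y$, and so $Q_1b_a=-f_a$ on $Y$. Therefore the ideal $(b,f)$ equals $(b,Q_1b)$, and $Q_1$ induces a differential $d$ on the graded algebra
\[
\Omega=\Gamma\bigl(\cO/(b,f)\bigr).
\]
If the $f_a$ have independent differentials, they define a coisotropic submanifold of $Y$, and $(\Omega,d)$ is the de Rham complex along its characteristic leaves \cite{st,sch}. We speak of leafwise forms in the singular case too. The projection $A\to\Omega$ is a quasi-isomorphism both for $Q_1$ and for $Q_1-\pi_2$. Indeed, if we filter by the powers of $(c)$, either differential becomes the Koszul differential $-f_a\,\partial/\partial b_a$.

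Define an $\hbar$-linear map $\Phi$ by
\[
\Phi(\alpha)=\hbar^{k-j}e^{-G/\hbar}\alpha\qquad\text{for $\alpha\in A$ of degree $j$.}
\]
This refines the conjugation by the exponential of a primitive of $\omega$ used in \cite{kv}. A monomial $\alpha$ of degree $j$ with $i$ factors $b$ has $i+j$ factors $c$, so $G^l\alpha=0$ for $l>k-j-i$. Thus $\Phi(\alpha)$ is a polynomial in $\hbar$, divisible by $\hbar^i$. For $i=0$ its value at $\hbar=0$ is given by the odd Fourier transform
\[
g(y)\prod_{a\in T}c^a\ \longmapsto\ \pm\, g(y)\,c^1\cdots c^k\prod_{a\notin T}b_a .
\]
By (\ref{eq:H}), $\Phi|_{\hbar=0}$ induces an isomorphism $\Omega\cong E_1$.

Since $QG=\sum j\pi_j$, we have
\[
e^{G/\hbar}De^{-G/\hbar}=\sum_{j\geq1}\bigl(\hbar Q_j+(1-j)\pi_j\bigr).
\]
Moving an operator of degree $j$ past the rescaling in $\Phi$ multiplies it by $\hbar^j$. Hence $D\Phi=\hbar^2\Phi D'$, where
\begin{equation}
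D'=\sum_{j\geq1}\hbar^{j-1}\bigl(Q_j-j\,\pi_{j+1}\bigr).\label{eq:Dprime}
\end{equation}
Every class in $E_1$ has the form $[\Phi(\alpha)(0)]$, so $d_1=0$, which completes (2). The same identity shows that $d_2=d-\pi_2$ on $\Omega$, and that $\Phi$ maps the spectral sequence $E'_r$ of $D'$ to $E_{r+2}$, commuting with the differentials. The map $E'_1\to E_3$ is an isomorphism, because $A\to\Omega$ is a quasi-isomorphism. Consequently
\[
(E_{r+2},d_{r+2})\cong(E'_r,d'_r)\qquad\text{for all }r\geq1 .
\]

Next we improve $G$. Suppose that $\pi=\pi_1+\pi_r+\pi_{r+1}+\cdots$ with $r\geq2$. Then $Q_1\pi_r=0$; let $\eta\in\Omega^r$ be the image of $\pi_r$. If $\eta$ is exact, then $\pi_r=Q_1u$ with $u$ even of degree $r-1$, and $\exp(-\{\cdot,u\})$ takes $\pi$ to $\pi_1$ plus terms of degree $>r$. Degrees are bounded by $k$. So, changing $G$, we arrive either at $\pi=\pi_1$ or at a non-exact $\eta$. If $\pi=\pi_1$ then $D'=Q_1$, and we are in case (a). A non-exact $\eta$ with $r=2$ is case (b). For $r\geq3$ we have
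\[
D'=Q_1+(1-r)\hbar^{r-2}\pi_r+O(\hbar^{r-1}).
\]
Hence $E_3=\dots=E_r=H(\Omega,d)$ and $d_r=(1-r)[\eta]$, which is non-zero on $[1]$. This is case (c).

Finally, let the odd dimension be $2k$. Then $W=0$ and $Y=X_0$, and parity agrees with degree, so (b) cannot occur. If the higher differentials vanish, we must have arrived at $\pi=\pi_1=QG$.

Conversely, let $\pi=Qu$ with $u$ nilpotent, and suppose that we are in case (c). The function $v=u-G$ satisfies $Qv=\sum_{j\geq r}(1-j)\pi_j$, and its image in $\Omega^0=\Gamma(C^\infty_{X_0}/\ff)$ is zero. Both properties persist when we subtract any $Qw$ from $v$, since $J\subset I$. If the lowest component of $v$ has degree $\leq0$, it is $Q_1$-closed and maps to zero in $\Omega$. It is then $Q_1w$ for a homogeneous $w$, and subtracting $Qw$ removes it. So we may assume that $v$ has components of positive degrees only. The equation in degree $r$ now reads $Q_1v_{r-1}=(1-r)\pi_r$, so $\eta$ is exact, a contradiction. The theorem is proved.

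\subsection*{Odd Poisson structures}

We turn to the corollary. If $Z$ is a submanifold of $T^*M$, its conormal bundle along the zero section $M\subset Z$ is a subbundle of the conormal bundle $TM$ of the zero section. This subbundle is the image of the Poisson tensor, so the rank is constant. Conversely, if the image is a subbundle with local frame $w$, then $\pi$ has the form (\ref{eq:quad}), and $Z=\{w=0\}$ is the conormal bundle of the foliation.

In both (i) and (ii) the construction of the lemma can be made homogeneous in the momenta. Split $M$, so that $V$ is spanned by the odd coordinates $\theta$ and their momenta. In (ii), start with $L'$ spanned by the $\theta$'s and $L$ by their momenta. In (i), take for $L'$ a complement to the kernel of the bundle map $\theta\mapsto(\theta,\cdot)|_{M_0}\in TM_0$, and for $L$ the momenta annihilating this kernel. The components of $s_L$ are then independent linear functions on $T^*M_0$ generating $\ff$. Take $G_0$ linear in the momenta. All the other choices solve linear equations with homogeneous data, and we replace each solution by its appropriate Taylor component along $M$. As a result, $G$ and the $c^a$ are linear in the momenta. Since $\pi$ is quadratic,
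\[
\pi=\pi_1+\pi_2 .
\]

In (ii) we have $W=0$, so $\pi_2=0$ by parity, and we are done.

In (i), $G$ is a vector field on $M$ with zero locus $M'=\{b=0\}$, and up to sign we can take for $c$ the momenta of $b$. Along $M'$ we have $\pi=c^af_a+\frac12\eta_{ab}c^ac^b$, where the $f_a$ are vector fields spanning the intersections of the leaves with $M'$. Inverting this tensor, we see that the leafwise symplectic form restricts on $M'$ to $\pm\eta$. If that form is leafwise exact, then so is $\eta$. We can then remove $\pi_2$ by a $u$ linear in the momenta, and we are in case (a). This proves the corollary.

If we give $\hbar$ the weight of a momentum, $D$ is homogeneous and commutes with taking Taylor components. So the spectral sequence of the polynomial functions $\Gamma(STM)$, the one used in \cite{se}, embeds in ours page by page, and the vanishing statements hold for it as well. For a symplectic $M$ we have $\Omega=\Omega(M_0)$, and $d_2$ is the Fourier transform of the de Rham differential, i.e.\ Khudaverdian's operator.

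\subsection*{Examples}

1. On $M=\R^{0|2}$, with coordinates $\theta,\tau$, take $\pi=\tau p_\theta p_\tau$. Then $\pi p_\tau=0$, while $Qp_\tau=\pm p_\theta p_\tau$ is not a multiple of $\pi$. So $d_1\neq0$.

2. Let $N$ be a manifold, $X'$ an even symplectic supermanifold, and $X=T^*(\Pi T^*N)\times X'$. Let $\pi_N=c^a\xi_a$ be the Poisson structure of $\Pi T^*N$, where $\{\pi_N,x^a\}=c^a$ for coordinates $x^a$ on $N$. Setting $c^a=dx^a$, we regard $C^\infty(X')$-valued forms on $N$ as functions on $X$. Let $h=h_2+h_3+\cdots$ be an odd form of this kind with $dh+\frac12\{h,h\}=0$, and put $\pi=\pi_N+h$. Then $Z=\{c=\xi=0\}$ is smooth, and the form degree extends to an adapted ghost number. The forms are preserved by $D'$ and map isomorphically onto $\Omega$. So the higher differentials are computed by
\begin{equation}
d+\sum_{j\geq2}\hbar^{j-2}\bigl((1-j)h_j+\hbar\{h_j,\cdot\}\bigr).\label{eq:model}
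\end{equation}

If $X'$ is a point and $h$ is a closed $3$-form, then $(X,\pi)$ is an exact Courant algebroid \cite{ro}, and $d_3=-2[h]$ recovers its \v Severa class. For any $r\geq3$, take $N=S^r$ with its volume form $\nu$, and $h=\nu\varphi$, where $\varphi=1$ for odd $r$ and $\varphi$ is an odd coordinate on $X'$ for even $r$. Then $d_r\neq0$.

3. In the previous example let $N=S^2$ and $h=\nu\varphi$, where $\varphi$ is any odd solution of $\{\varphi,\varphi\}=0$ on $X'$. We may restrict (\ref{eq:model}) to the rotation invariant forms, where it becomes $\nu\,(-\varphi+\hbar\{\varphi,\cdot\})$. So for $r\geq1$ the differential $d_{r+2}$ of $(X,\pi)$ is non-zero exactly when the differential $d_r$ of $(X',\varphi)$ is.

In particular, let $X'=T^*\R^{1|1}$ and let $\varphi=t\tau$ be the product of the two coordinates of $\R^{1|1}$. Its $d_2$ is non-zero by the theorem, since $(p_t,p_\tau)=\pm1$. Thus $\pi_N+t\tau\nu$ is an odd Poisson structure of constant rank on $\Pi T^*S^2\times\R^{1|1}$ with $d_4\neq0$.

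\subsection*{Final remarks}

1. The equation $\pi=\pi_1$ says that $\pi$ is a BFV charge for the constraints $f_a$. So when the odd dimension is $2k$, the higher differentials are the complete obstruction to $\pi$ being such a charge near $Z$. For a family of odd symplectic manifolds, the class in case (b) is the modulus in $\Pi H^2$ mentioned in \cite[\S2.1]{se2}.

2. In case (b) the higher differentials are given by (\ref{eq:Dprime}), but we have no simpler criterion for their vanishing. By the third example, such a criterion would have to cover the spectral sequences of all pairs $(X',\varphi)$, Koszul or not.

3. We defined semidensities on local complete intersections, where the conormal bundle has a Berezinian. We do not know whether $\cH$ can be a line bundle on a more singular subspace.

\begin{thebibliography}{99}

\bibitem{aksz} M.~Alexandrov, M.~Kontsevich, A.~Schwarz, O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, arXiv:hep-th/9502010.

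\bibitem{bf} E.~Boffo, D.~Fiorenza, \emph{Batalin--Vilkovisky algebras from \v Severa bicomplexes}, arXiv:2609.24781.

\bibitem{bo} N.~Bourbaki, \emph{Alg\`ebre, Chapitre 10: Alg\`ebre homologique}, Masson, 1980.

\bibitem{ccgn} R.~Catenacci, C.~A.~Cremonini, P.~A.~Grassi, S.~Noja, \emph{On forms, cohomology, and BV Laplacians in odd symplectic geometry}, arXiv:2004.02890.

\bibitem{gst} M.~A.~Grigoriev, A.~M.~Semikhatov, I.~Yu.~Tipunin, \emph{BRST formalism and zero locus reduction}, arXiv:hep-th/0001081.

\bibitem{kh} H.~M.~Khudaverdian, \emph{Semidensities on odd symplectic supermanifolds}, Comm. Math. Phys. 247 (2004), 353--390.

\bibitem{kv} H.~M.~Khudaverdian, Th.~Th.~Voronov, \emph{Differential forms and odd symplectic geometry}, arXiv:math/0606560.

\bibitem{no} S.~Noja, \emph{On BV supermanifolds and the super Atiyah class}, arXiv:2202.08136.

\bibitem{ro} D.~Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. 315 (2002), 169--185.

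\bibitem{sch} F.~Sch\"atz, \emph{BFV-complex and higher homotopy structures}, arXiv:math/0611912.

\bibitem{se} P.~\v Severa, \emph{On the origin of the BV operator on odd symplectic supermanifolds}, arXiv:math/0506331.

\bibitem{se2} P.~\v Severa, \emph{Forms, half-densities, and the quantum odd symplectic category in the BV formalism}, arXiv:2606.23902.

\bibitem{st} J.~Stasheff, \emph{Homological reduction of constrained Poisson algebras}, arXiv:q-alg/9603021.

\end{thebibliography}

\end{document}
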